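\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hei}{\mathbb{H}}
\newcommand{\Po}{\mathcal{P}}
\newcommand{\Ne}{\mathcal{N}}
\newcommand{\ddb}{i\partial\bar\partial}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Counterexamples for the fractional CR Yamabe problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove both parts of the conjecture of Frank, Gonz\'alez, Monticelli and Tan on the fractional CR Yamabe problem, in every dimension and for every non-integer parameter $\gamma\in(0,n+1)$. On $S^1\times S^{2n}$ the fractional Yamabe constant can equal that of the sphere, and fail to be attained, for K\"ahler fillings arbitrarily close to complex hyperbolic ones. Every admissible filling also has a deformation, outside the usual spectral regime when $\gamma<1$, for which the problem has no solution at all. The latter follows from a flexibility theorem: changing the K\"ahler potential in a small ball perturbs the scattering operator by a dense set of symmetric smoothing operators.
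\end{abstract}

\maketitle

\section{Introduction and statement of results}

The CR Yamabe problem asks for a contact form of constant Webster curvature on a compact strictly pseudoconvex CR manifold. Jerison and Lee \cite{JL1,JL2} showed that a minimizing solution exists when the Yamabe constant is smaller than that of the sphere, and they verified this inequality for non-spherical manifolds of dimension at least five. Gamara and Yacoub \cite{Ga,GY} found solutions in the remaining cases. In dimension three, minimizers exist on all embeddable manifolds \cite{CMY1,Ta}, while some non-embeddable Rossi spheres have none \cite{CMY2}.

Scattering theory on a complex manifold produces CR covariant operators of fractional order on its boundary \cite{EMM,GS,HPT}. Frank, Gonz\'alez, Monticelli and Tan \cite{FGMT} found the extension problem for these operators and formulated the associated Yamabe problem. Its Riemannian counterpart has been studied in \cite{GQ,KMW,MN}. In the CR case, the subsequent work known to us concerns the sphere and the Heisenberg group; see, for instance, \cite{GMM,Kr}.

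Unlike the CR Yamabe operator, the fractional operators depend on the metric in the interior. In this paper we determine the extent of this dependence, and we show that it defeats the expected analogue of the Jerison--Lee theory.

\medskip

Let $\bar X$ be a compact connected complex manifold of dimension $m=n+1\geq2$, with interior $X$ and strictly pseudoconvex boundary $M$. We call a K\"ahler form $\omega=ig_{j\bar k}\,dz^j\wedge d\bar z^k$ on $X$ \emph{admissible} if $\omega=-\ddb\log q$ near $M$ for a smooth defining function $q>0$. It is \emph{approximately K\"ahler--Einstein} if $q$ is an approximate solution of Fefferman's Monge--Amp\`ere equation at $M$. This is the setting of \cite[Section 7]{FGMT}. By a \emph{deformation} of $\omega$ we always mean a K\"ahler form
$$\omega+\ddb\phi,\qquad \phi\in C_0^\infty(X;\R).$$
Deformations do not change the metric near $M$, so they preserve both conditions.

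Throughout, we fix $\gamma\in(0,m)\setminus\mathbb N$ and write
$$\Delta=g^{j\bar k}\partial_j\partial_{\bar k},\quad s=\frac{m+\gamma}2,\quad \sigma=\frac{m-\gamma}2,\quad \mu=s\sigma,\quad 2^*=\frac{2m}{m-\gamma}.$$
We say that $\omega$ is \emph{nonresonant} if $\mu$ is not an $L^2$ eigenvalue of $-\Delta$. In that case each $f\in C^\infty(M)$ determines a unique solution $u=\Po f$ of
\begin{equation}\label{scattering}
-\Delta u-\mu u=0,\qquad u=q^\sigma F+q^sF',\qquad F,F'\in C^\infty(\bar X),\quad F|_M=f.
\end{equation}
The CR fractional sub-Laplacian of $\theta=\frac i2(\partial-\bar\partial)q|_M$ is
$$P_\omega f=c_\gamma F'|_M,\qquad c_\gamma=2^\gamma\frac{\Gamma(\gamma)}{\Gamma(-\gamma)}.$$
The contact form $f^{2/(m-\gamma)}\theta$ has constant fractional $Q$-curvature if and only if
\begin{equation}\label{yamabe}
P_\omega f=cf^{2^*-1},\qquad f>0,\quad c\in\R.
\end{equation}
This is the Euler--Lagrange equation of
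\begin{equation}\label{Lambda}
\Lambda_\gamma(X,\omega)=\inf_{f\neq0}\frac{\langle P_\omega f,f\rangle}{\|f\|_{2^*}^2}.
\end{equation}
The corresponding constant $\Lambda_\gamma(\Hei^n)$ of the Heisenberg group, or of the sphere, was computed by Frank and Lieb \cite{FL}.

The conjecture in \cite[Section 7]{FGMT} concerns $\gamma\in(0,1)$ and approximately K\"ahler--Einstein metrics, and it has two parts:
\begin{itemize}
\item[(a)] if $\Lambda_\gamma(X,\omega)<\Lambda_\gamma(\Hei^n)$, then \eqref{yamabe} has a solution;
\item[(b)] this strict inequality holds except in the model case.
\end{itemize}
In the Riemannian theory one usually assumes in addition the \emph{spectral condition}
\begin{equation}\label{spectral}
\inf\operatorname{spec}(-\Delta)>\mu .
\end{equation}
Our first theorem shows that (b) is false, even if \eqref{spectral} is imposed.

\begin{Thm}\label{thm1}
Let $n\geq1$, $\gamma\in(0,m)\setminus\mathbb N$ and $\delta>0$. There exist a complex hyperbolic manifold $(X,\omega_0)$, with boundary diffeomorphic to $S^1\times S^{2n}$, and a deformation $\omega$ of $\omega_0$ with the following properties. The metric $\omega$ is approximately K\"ahler--Einstein, it satisfies \eqref{spectral} and $(1-\delta)\omega_0\leq\omega\leq(1+\delta)\omega_0$, and
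$$\Lambda_\gamma(X,\omega)=\Lambda_\gamma(\Hei^n).$$
Moreover, the infimum in \eqref{Lambda} is not attained.
\end{Thm}

The main ingredient is a sum of squares formula (Lemma \ref{variation}). It shows that, at a complex hyperbolic metric, the first variation of the Green function of $P_\omega$ has a pointwise sign whenever the variation of the potential does.

Our second theorem describes all the operators that can be reached by deformations. The difference $P_{\omega'}-P_\omega$ always has a smooth symmetric kernel, and it is subject to no other closed constraint. We identify operators with their kernels.

\begin{Thm}\label{thm2}
Let $\omega$ be admissible and nonresonant, let $O\subset X$ be open and nonempty, and let $K\in C^\infty(M\times M)$ be real and symmetric. There are nonresonant deformations $\omega_j$ of $\omega$, with potentials supported in $O$, such that
$$P_{\omega_j}-P_\omega\to K\quad\text{in }C^\infty(M\times M).$$
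\end{Thm}

As a consequence, (a) fails on every manifold for which the problem was posed.

\begin{Thm}\label{thm3}
For each $\gamma\in(0,m)\setminus\mathbb N$, every admissible metric has a nonresonant deformation $\omega'$ such that $\Lambda_\gamma(X,\omega')<0<\Lambda_\gamma(\Hei^n)$ and no contact form in $[\theta]$ has constant fractional $Q$-curvature.
\end{Thm}

For $\gamma<1$ the metrics of Theorem \ref{thm3} violate \eqref{spectral}, which is not among the hypotheses stated in \cite{FGMT}. We do not decide whether \eqref{spectral} guarantees a possibly non-minimizing solution, and our examples are not Einstein in the interior. See Section \ref{further}.

The results closest to Theorem \ref{thm2} that we know of come from homogenization. They are the closure theorem of Camar-Eddine and Seppecher \cite{CS} and the realization of response matrices at a fixed frequency by Milton and Seppecher \cite{MS}. There one may design the medium freely, whereas here the complex structure is fixed and only one scalar function varies. We use Calabi's ansatz \cite{Ca} to build small resonators; degenerating the profile in order to move invariant eigenvalues appears in \cite{AF}. In the limit the resonators act as point interactions, which we treat by Krein's formula as in \cite{AGHH}.

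\section{Preliminaries}

\subsection{Scattering theory}
All functions are real valued unless they are holomorphic coordinates. We integrate on $X$ against $dV=\omega^m/m!$. On $M$ we use the constant multiple $d\nu$ of $\theta\wedge d\theta^n$ for which $dV=(1+O(q))q^{-m-1}dq\,d\nu$. Let $\dot C^\infty$ be the space of smooth functions on $\bar X$ vanishing to infinite order at $M$.

We use the following facts from \cite{EMM,HPT,GS}. The spectrum of $-\Delta$ below $m^2/4$ consists of finitely many eigenvalues of finite multiplicity. If $\omega$ is nonresonant, then $R=(-\Delta-\mu)^{-1}$ maps $\dot C^\infty$ continuously into $q^sC^\infty(\bar X)$, and $\Po$ has a kernel $\Po(x,\xi)$ that is smooth on $X\times M$. If $g$ is a compactly supported distribution, then $Rg\in q^sC^\infty$ near $M$. Green's formula for $Rg$ and $\Po f$ on $\{q>\epsilon\}$ gives, as $\epsilon\to0$,
\begin{equation}\label{trace}
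(q^{-s}Rg)|_M=\gamma^{-1}\Po^*g .
\end{equation}

The operator $P_\omega$ is symmetric and belongs to the Heisenberg calculus. It has order $2\gamma$ and the same positive invertible principal symbol as on $\Hei^n$; see \cite[Theorem 1.1]{GS} and \cite[Theorem 1.1]{FGMT}. G\aa rding's inequality in this calculus (see \cite{BG,Po}) gives
$\langle P_\omega f,f\rangle\geq c\|f\|_{S^\gamma}^2-C\|f\|_2^2$,
where $S^\gamma$ is the Folland--Stein space. Since $S^\gamma$ embeds compactly in $L^2$, it follows that
\begin{equation}\label{garding}
\langle P_\omega f,f\rangle\geq-C\|f\|_1^2 .
\end{equation}

\subsection{Deformations}
The quadratic form of $-\Delta-\mu$ is
\begin{equation}\label{energy}
E_\omega(u)=\int i\partial u\wedge\bar\partial u\wedge\frac{\omega^{m-1}}{(m-1)!}-\mu u^2\frac{\omega^m}{m!}.
\end{equation}
Fix a smooth open set $U\Subset X$ and put $\mathcal H=H^1(U)$. We regard a bounded symmetric form $D$ on $\mathcal H$ as a map from $\mathcal H$ to $\mathcal H^*$, a space of compactly supported distributions.

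We say that $D$ \emph{represents} a deformation $\omega'$ if there is a linear bijection $u\mapsto\tilde u$ from the solutions of $-\Delta'u-\mu u=0$ on $X$ to the $H^1_{\rm loc}$ solutions of
\begin{equation}\label{perturbed}
-\Delta\tilde u-\mu\tilde u+D\tilde u=0,
\end{equation}
such that $\tilde u=u$ near $M$. For example, $E_{\omega'}-E_\omega$ represents $\omega'$ if the potential is supported in $U$. Put $d_\gamma=-c_\gamma/\gamma$. This number is nonzero, and it is positive for $\gamma<1$.

\begin{Lem}\label{krein}
Suppose that $\omega$ is nonresonant, that $D$ represents $\omega'$, and that $1+RD$ is invertible on $\mathcal H$. Then $\omega'$ is nonresonant and
\begin{equation}\label{difference}
P_{\omega'}-P_\omega=d_\gamma\,\Po^*D(1+RD)^{-1}\Po .
\end{equation}
\end{Lem}

\begin{proof}
An $L^2$ solution of \eqref{perturbed} satisfies $\tilde u=-RD\tilde u$. Hence it vanishes on $U$, and then everywhere. Given $f$, let $v=(1+RD)^{-1}\Po f$ and $\tilde u=\Po f-RDv$. Then $\tilde u=v$ on $U$, so $\tilde u$ solves \eqref{perturbed}. Its expansion at $M$ follows from \eqref{trace} and gives \eqref{difference}.
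\end{proof}

The map $\xi\mapsto\Po(\cdot,\xi)\in\mathcal H$ is smooth. Thus the right side of \eqref{difference}, viewed in $C^\infty(M\times M)$, is a norm continuous function of $D$ on the open set where $1+RD$ is invertible.

\section{Model case: complex hyperbolic cylinders}\label{model}

\subsection{Quotients of the Siegel domain}
Let
$$\Omega=\{(z,w)\in\C^n\times\C:\ q_0:=\operatorname{Im}w-|z|^2>0\},\qquad\omega_0=-\ddb\log q_0 .$$
Its boundary is $\Hei^n$, with Kor\'anyi norm $|\xi|=|w|^{1/2}$. The dilations $(z,w)\mapsto(e^tz,e^{2t}w)$ are isometries, and they translate the function $\tau=\frac12\log|w|$. The defining function $q=q_0/|w|$ is dilation invariant and also satisfies $\omega_0=-\ddb\log q$. It solves Fefferman's equation exactly in local coordinates whose Jacobian is a suitable multiple of $w^{-(m+1)/2}$.

Let $X_\ell$ be the quotient of $\Omega$ by the dilation with $t=\ell$, where $\ell>2$. Its boundary $M_\ell\cong S^1\times S^{2n}$ is a quotient of the cylinder $Z=\Hei^n\setminus\{0\}$. We identify functions on $M_\ell$ with periodic functions on $Z$, and kernels act on them by integration over all of $Z$. In Sections \ref{model} and \ref{sobolev}, \emph{all constants are independent of $\ell$}.

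For $x=(z,w)\in\Omega$ and $\xi=(z',w')\in Z$, set
$$\Pi(x,\xi)=\frac{q_0(x)\,|w'|}{|w-\bar w'-2i\,z\cdot\bar z'|^2}.$$
An automorphism of $\Omega$ takes $\Pi(\cdot,\xi)$ to a multiple of $q_0$. Therefore $v=\log\Pi(\cdot,\xi)$ satisfies
\begin{equation}\label{busemann}
v_{j\bar k}=-g_{j\bar k},\qquad|\partial v|=1,\qquad-\Delta e^{av}=a(m-a)e^{av}.
\end{equation}
We take $U=\{q>1/2\}$, which is relatively compact modulo dilations. Then
\begin{equation}\label{Pi}
\Pi(x,\xi)\asymp e^{-2|\tau(x)-\tau(\xi)|},\qquad x\in U,\ \xi\in Z.
\end{equation}
The function $\int_Z\Pi^{m/2}d\nu$ is a positive eigenfunction on $X_\ell$, so $-\Delta\geq m^2/4>\mu$ there. In particular, $R:\mathcal H^*\to\mathcal H$ is bounded uniformly in $\ell$.

On $\Hei^n$ the inverse of the fractional sub-Laplacian is positive definite, and its kernel is a positive multiple of $|\eta^{-1}\xi|^{-4\sigma}$; see \cite{BFM,FL}. For our defining function this kernel becomes
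$$G(\xi,\eta)=c_0\,(|\xi||\eta|)^{2\sigma}\,|\eta^{-1}\xi|^{-4\sigma}.$$
Write $d=|\tau(\xi)-\tau(\eta)|$. The triangle inequality for the Kor\'anyi norm \cite{Cy} gives
\begin{equation}\label{Gbounds}
c_0\big(2\cosh\tfrac d2\big)^{-4\sigma}\leq G(\xi,\eta)\leq c_0\big(2\sinh\tfrac d2\big)^{-4\sigma}.
\end{equation}
With $p=2m/(m+\gamma)\in(1,2)$ and $S=\Lambda_\gamma(\Hei^n)^{-1}$, the dual form of the sharp Sobolev inequality \cite{FL} reads
\begin{equation}\label{HLS}
\iint_{Z\times Z}G(\xi,\eta)f(\xi)f(\eta)\leq S\|f\|_{L^p(Z)}^2 .
\end{equation}

The Poisson kernel of $\Omega$ is a multiple of $\Pi^s$, and the operator $\Ne=\Po G$ has kernel $c_0\Pi^\sigma$. The latter is the usual intertwining relation \cite{JW}: in the ball model, both operators send a spherical harmonic to a regular solution of the same ODE with the same leading coefficient.

These formulas descend to $X_\ell$. Indeed, if $f\in C_0^\infty(Z)$, then away from its support $q^{-s}\Po f$ and $q^{-\sigma}\Ne f$ are smooth up to $Z$ and decay exponentially in $|\tau|$ with all derivatives. Summing over the translates and using uniqueness in \eqref{scattering}, we obtain on $X_\ell$
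$$P_{\omega_0}^{-1}=G,\qquad\Po G=\Ne .$$
By Schur's test, $G$ is uniformly bounded on $L^2(M_\ell)$, and so are $\Po,\Ne:L^2(M_\ell)\to\mathcal H$. Also $G\geq0$ on $L^2(M_\ell)$: restrict a periodic function to $J$ periods, use positivity on $Z$, divide by $J$ and let $J\to\infty$. Hence $P_{\omega_0}\geq c>0$.

\subsection{The first variation}
Let $\phi\in C_0^\infty(X_\ell)$, and let $\dot D$ be the derivative of $E_{\omega_0+\varepsilon\ddb\phi}-E_{\omega_0}$ at $\varepsilon=0$.

\begin{Lem}\label{variation}
If $u=\Ne f$, then
$$\dot D(u)=c_0^2\sigma^2\int_{X_\ell}\phi\iint_{Z\times Z}\Pi_\xi^\sigma\,\Pi_\eta^\sigma\,\big(\gamma+|s-\sigma\zeta|^2\big)f(\xi)f(\eta)\,d\nu\,d\nu\,dV,$$
where $\Pi_\xi=\Pi(\cdot,\xi)$ and $\zeta=\langle\partial\log\Pi_\xi,\partial\log\Pi_\eta\rangle\in\C$ satisfies $|\zeta|\leq1$.
\end{Lem}

\begin{proof}
Differentiate \eqref{energy} and move $\ddb$ off $\phi$ by Stokes' theorem. We have $\ddb(i\partial u\wedge\bar\partial u)=-(\ddb u)^2$ and
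$$(\ddb u)^2\wedge\frac{\omega_0^{m-2}}{(m-2)!}=\big((\Delta u)^2-|u_{j\bar k}|^2\big)dV .$$
Since $\Delta u=-\mu u$, we get
\begin{align*}
\dot D(u)&=\int\phi\,\big(|u_{j\bar k}|^2-(\Delta u)^2-\mu\Delta(u^2)\big)dV\\
&=\int\phi\,\big(|u_{j\bar k}|^2+\mu^2u^2-2\mu|\partial u|^2\big)dV .
\end{align*}
We polarize the last bracket and evaluate it on $\Pi_\xi^\sigma$ and $\Pi_\eta^\sigma$. By \eqref{busemann}, $(e^{\sigma v})_{j\bar k}=\sigma e^{\sigma v}(\sigma v_jv_{\bar k}-g_{j\bar k})$, so the result is
$$\sigma^2\,\Pi_\xi^\sigma\Pi_\eta^\sigma\,\big(m-2\sigma+\sigma^2|\zeta|^2+s^2-2s\sigma\operatorname{Re}\zeta\big).$$
As $m-2\sigma=\gamma$, this is the claimed expression.
\end{proof}

\section{Sharp Sobolev inequalities without extremals}\label{sobolev}

In this section we prove Theorem \ref{thm1}. For a function $f$ on $M_\ell$, define
$$\alpha_f(k)=\int_Ze^{-2\sigma|\tau-k|}|f|\,d\nu,\qquad\mathcal A(f)=\int_0^\ell\alpha_f(k)^2\,dk .$$
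We first show that passing to the quotient damages \eqref{HLS} by at most $O(\ell^{-1})\mathcal A(f)$.

\begin{Prop}\label{loss}
For all large $\ell$ and all $0\leq f\in L^p(M_\ell)$,
$$\langle Gf,f\rangle\leq S\|f\|_p^2+C\ell^{-1}\mathcal A(f).$$
\end{Prop}

\begin{proof}
We may assume that $\|f\|_p=1$ and that $e:=\langle Gf,f\rangle-S$ is positive. Fix $k$, and let $b(r)=b_k(r)$ be the $L^p$ norm of $f$ on $\{|\tau-k|<r\}$. Let $\frac12\leq r<r'\leq1$.

The quantity $\langle Gf,f\rangle$ is an integral over pairs $(\xi,\eta)\in Z\times Z$, modulo simultaneous translation by the period. Let $I$ be the interval with endpoints $\tau(\xi)$ and $\tau(\eta)$. The pairs for which $I$ misses $(k-r,k+r)+\ell\mathbb Z$ can be moved into $\{k+r\leq\tau\leq k+\ell-r\}$. By \eqref{HLS} they contribute at most
$$S(1-b(r)^p)^{2/p}\leq S-Sb(r)^p.$$
Any other pair can be moved so that $I$ meets $(k-r,k+r)$. Those with $I\subset(k-r',k+r')$ contribute at most $Sb(r')^2$. For the rest we have $d\geq r'-r$ and $d\geq|\tau(\xi)-k|+|\tau(\eta)-k|-2$. By \eqref{Gbounds} they contribute at most $C(r'-r)^{-4\sigma}\alpha_f(k)^2$. Thus
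$$e+Sb(r)^p\leq Sb(r')^2+C(r'-r)^{-4\sigma}\alpha_f(k)^2 .$$

Suppose that $b_k(1)^{2-p}\leq\frac12$. Then the bounded function $y(r)=e+Sb(r)^p$ satisfies
$$y(r)\leq\tfrac12y(r')+C(r'-r)^{-4\sigma}\alpha_f(k)^2 .$$
As in \cite[Lemma 1.1]{GG}, we iterate along $r_j=1-\frac12a^j$, where $a<1$ and $a^{4\sigma}>\frac12$. This gives $e\leq y(\frac12)\leq C\alpha_f(k)^2$.

Since $\int_0^\ell b_k(1)^p\,dk=2$, the assumption on $b_k(1)$ fails only on a subset of $[0,\ell]$ of bounded measure. Averaging over the remaining $k$ completes the proof.
\end{proof}

Fix a smooth dilation invariant function $\phi\geq0$, not identically zero, with support in $U$. Put $\omega_\varepsilon=\omega_0+\varepsilon\ddb\phi$, where $\varepsilon d_\gamma>0$.

\begin{Prop}\label{gain}
There are $\varepsilon_0,c>0$ such that, for $0<|\varepsilon|\leq\varepsilon_0$, the metric $\omega_\varepsilon$ on $X_\ell$ satisfies \eqref{spectral}, the operator $P_{\omega_\varepsilon}$ is positive definite, and
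$$\langle P_{\omega_\varepsilon}^{-1}f,f\rangle\leq\langle G|f|,|f|\rangle-c|\varepsilon|\mathcal A(f),\qquad f\in C^\infty(M_\ell).$$
\end{Prop}

\begin{proof}
We have $(1-C|\varepsilon|)\omega_0\leq\omega_\varepsilon\leq(1+C|\varepsilon|)\omega_0$. Comparing Rayleigh quotients gives \eqref{spectral} for small $\varepsilon$. By Lemma \ref{krein},
$$P_{\omega_\varepsilon}=P_{\omega_0}+\Po^*W\Po,\qquad W=\varepsilon d_\gamma\dot D+O(\varepsilon^2):\mathcal H\to\mathcal H^* .$$
In particular $P_{\omega_\varepsilon}$ is positive definite. The Neumann series
$$P_{\omega_\varepsilon}^{-1}=G-\Ne^*W\Ne+\Ne^*W\Ne\Po^*W\Ne-\cdots$$
shows that
$$\langle P_{\omega_\varepsilon}^{-1}f,f\rangle=\langle(G-|\varepsilon|K)f,f\rangle+O(\varepsilon^2)\|\Ne f\|_{\mathcal H}^2,\qquad K=|d_\gamma|\Ne^*\dot D\Ne .$$
By \eqref{busemann} and \eqref{Pi}, $\|\Ne f\|^2_{\mathcal H}\leq C\mathcal A(f)$. By Lemma \ref{variation} and \eqref{Pi}, $K$ has a positive kernel on $Z\times Z$, with
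$$K(\xi,\eta)\asymp\int_\R e^{-2\sigma|k-\tau(\xi)|}e^{-2\sigma|k-\tau(\eta)|}\,dk\asymp(1+d)e^{-2\sigma d}.$$
Hence $\langle K|f|,|f|\rangle\geq c\mathcal A(f)$.

The inequality $|1-x|\leq1-x+x^2$ and the lower bound in \eqref{Gbounds} give, pointwise,
$$\big|G-|\varepsilon|K\big|\leq G-|\varepsilon|K+C\varepsilon^2(1+d)^2e^{-2\sigma d}.$$
Since $\int_{|\tau-k|<1}|f|\leq C\alpha_f(k)$, Young's inequality bounds the contribution of the last term by $C\varepsilon^2\mathcal A(f)$. The proposition follows for small $\varepsilon_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Choose $\varepsilon$ small and then $\ell$ large, and write $P=P_{\omega_\varepsilon}$. Propositions \ref{loss} and \ref{gain} and the Cauchy--Schwarz inequality give $c'>0$ such that
$$\langle f,u\rangle^2\leq\langle Pu,u\rangle\langle P^{-1}f,f\rangle\leq\langle Pu,u\rangle\big(S\|f\|_p^2-c'\mathcal A(f)\big).$$
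By density, the outer inequality extends to $f\in L^p$ and $u\in S^\gamma$. Taking $f=|u|^{2^*-2}u$, we find
$$\langle Pu,u\rangle>\Lambda_\gamma(\Hei^n)\|u\|_{2^*}^2\qquad\text{for all }u\neq0 .$$

It remains to see that the constant is sharp. Near the diagonal, the kernel of $P^{-1}$ on $M_\ell$ differs from $G$ by a bounded function. Concentrating compactly supported near optimizers of \eqref{HLS} at a point, we obtain smooth $f_j$ with $\|f_j\|_p=1$, $\|f_j\|_1\to0$ and $\langle P^{-1}f_j,f_j\rangle\to S$. For $u_j=P^{-1}f_j$ we have $\|u_j\|_{2^*}\geq\langle u_j,f_j\rangle=\langle Pu_j,u_j\rangle$. So the quotient of $u_j$ in \eqref{Lambda} is at most $S^{-1}+o(1)$.
\end{proof}

\begin{Rem}
For $\phi\geq0$ compactly supported in the ball, the same argument makes the Green function on the standard CR sphere positive and pointwise smaller than the standard one. Thus minimizers can fail to exist there as well.
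\end{Rem}

\section{Prescribing the scattering operator}

In this section we prove Theorem \ref{thm2}. Denote by $\mathcal R(\omega)$ the closure in $C^\infty(M\times M)$ of the set of differences $P_{\omega'}-P_\omega$, where $\omega'$ is a nonresonant deformation with potential supported in $O$.

We begin by flattening the metric. In suitable holomorphic coordinates centered at a point of $O$ we have $\omega=\ddb(|z|^2+h)$ with $h=O(|z|^3)$. If $\chi$ is a cutoff equal to $1$ near $0$, the potential $-\chi(z/\epsilon)h$ changes $\omega$ uniformly by $O(\epsilon)$. By Lemma \ref{krein} it changes $P_\omega$ arbitrarily little. Until the end of the section we therefore assume that
\begin{equation}\label{flat}
\omega=\ddb|z|^2\quad\text{in a coordinate ball }B_0\Subset O\text{ centered at }0,
\end{equation}
and we take $U=B_0$.

\subsection{A K\"ahler resonator}
Let $B\Subset B_0$ be a ball of small radius $r$, and translate the coordinates to its center. For a metric $\omega'$ on $B$ for which the Dirichlet problem for $-\Delta'-\mu$ is uniquely solvable, let $N_{\omega'}(h)$ be the energy \eqref{energy} in $B$ of the solution with boundary value $h$. Let $L$ be the multiple of the mean over $\partial B$ for which $L(u)=u(0)$ whenever $-\Delta u=\mu u$ in $B$.

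\begin{Lem}\label{resonator}
For every $t\in\R$ there are deformations $\omega_j$, with potentials supported in $B$, such that $N_{\omega_j}$ is defined and
$$N_{\omega_j}-N_\omega\to t\,L\otimes L$$
in the norm of bounded forms on $H^{1/2}(\partial B)$.
\end{Lem}

\begin{proof}
Let $a(\rho)$ be smooth and positive, with $a-1$ supported in $(\epsilon,2\epsilon)$. Define $\rho$ as a function of $|z|$ by
$$\frac{d\log\rho}{d\log|z|}=a(\rho),\qquad\rho=|z|\ \text{ for }|z|\geq2\epsilon .$$
Let $\Phi$ be the radial function with $d\Phi/d\log|z|^2=\rho^2$ that equals $|z|^2$ for $|z|\geq2\epsilon$. Near $0$ it has the form $C|z|^2+C'$ with $C>0$. Hence $\omega_a=\ddb\Phi$ is a deformation of $\omega$.

Let $\vartheta$ be the connection form of the Hopf fibration of $S^{2m-1}$, let $T$ be its unit vertical field, and let $g_b$ and $\nabla_b$ be the horizontal metric and gradient. Up to a fixed factor, the new metric is $a^{-1}d\rho^2+a\rho^2\vartheta^2+\rho^2g_b$. Its energy in $B$ is therefore a fixed multiple of
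\begin{equation}\label{radialenergy}
\int_0^r\!\!\int_{S^{2m-1}}\Big(a\,u_\rho^2+\frac{a^{-1}(Tu)^2+|\nabla_bu|^2}{\rho^2}-4\mu u^2\Big)\rho^{2m-1}\,d\rho .
\end{equation}
Radial functions and functions with zero spherical means are orthogonal for this form, so we treat them separately.

The radial solution that is regular at $0$ satisfies
$$(a\rho^{2m-1}u')'+4\mu\rho^{2m-1}u=0 .$$
Fix $\epsilon$, and deform $a$ continuously so that it equals an arbitrarily small constant on a fixed subinterval of $(\epsilon,2\epsilon)$. By Sturm's comparison theorem the number of zeros of $u$ tends to infinity. The Pr\"ufer angle at $\rho=r$ thus varies continuously over an unbounded interval. Consequently we can choose $a$ so that $u(r)\neq0$ and $u'(r)/u(r)$ has any prescribed value. We choose it so that $N_{\omega_a}(1)=N_\omega(1)+tL(1)^2$.

Now let $u$ have zero spherical means. The first nonzero eigenvalue of the horizontal Laplacian on $S^{2m-1}$ is $2n$. If $4\mu r^2\leq n$, then on each sphere
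\begin{equation}\label{coercive}
\int\big(\rho^{-2}|\nabla_bu|^2-4\mu u^2\big)\geq n\rho^{-2}\int u^2 .
\end{equation}
So for $h$ of mean zero the Dirichlet problem has a unique solution in this class, whatever $a$ is, and this solution minimizes \eqref{radialenergy}.

Let $N^-(h)$ be the infimum, in the same class, of the flat energy on $\{2\epsilon<\rho<r\}$. Let $N^+(h)$ be the infimum with the extra condition $u=0$ on $\{\rho=2\epsilon\}$. Both $N_{\omega_a}(h)$ and $N_\omega(h)$ lie between $N^-(h)$ and $N^+(h)$. Multiplying a competitor for $N^-$ by $\log(\rho/2\epsilon)/\log(r/2\epsilon)$ and using \eqref{coercive}, we get
$$N^+(h)\leq\Big(1+\frac C{\log(r/2\epsilon)}\Big)N^-(h).$$
Since $N^-(h)\leq N_\omega(h)\leq C\|h\|^2_{H^{1/2}}$, the lemma follows on letting $\epsilon\to0$.
\end{proof}

\subsection{Point interactions}
We write $\Po_x=\Po(x,\cdot)\in C^\infty(M)$.

\begin{Prop}\label{points}
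Let $x_1,\dots,x_J\in B_0$ be distinct. Let $A$ be a real symmetric invertible matrix with $A_{ij}=R(x_i,x_j)$ for $i\neq j$ and with arbitrary diagonal. Then
$$d_\gamma\sum_{i,j}(A^{-1})_{ij}\,\Po_{x_i}\otimes\Po_{x_j}\in\mathcal R(\omega).$$
\end{Prop}

\begin{proof}
Take small balls $B_i$ centered at the $x_i$, with disjoint closures, and let $L_i$ be the corresponding functionals. Then $L_i(RL_j)=R(x_i,x_j)$ for $i\neq j$, and $\Po^*L_i=\Po_{x_i}$. Since $\mathcal R(\omega)$ is closed, we may assume that $A_{ii}\neq L_i(RL_i)$. Put
$$t_i=\big(A_{ii}-L_i(RL_i)\big)^{-1},\qquad D=\sum_it_i\,L_i\otimes L_i .$$
Solving $u+RDu=v$ for the numbers $t_iL_i(u)$ leads to a linear system with matrix $A$. So $1+RD$ is invertible, and
$$D(1+RD)^{-1}=\sum_{i,j}(A^{-1})_{ij}\,L_i\otimes L_j .$$

Insert in each $B_i$ a resonator from Lemma \ref{resonator} with parameter $t_i$. The resulting metric $\omega'$ is represented by the sum over the balls of the forms $N_{\omega'}-N_\omega$. Here $\tilde u$ is obtained from $u$ by replacing it, in each $B_i$, by the flat solution with the same boundary value. These sums converge to $D$ in norm, and Lemma \ref{krein} applies.
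\end{proof}

\subsection{Multipoles}
Only the diagonal of $A$ is at our disposal. We shall use it to make $A^{-1}$ nearly of rank one.

\begin{Lem}\label{dense}
The functions $Q\Po_x|_{x=0}$, where $Q$ ranges over the real constant coefficient differential operators in $x$, are dense in $C^\infty(M)$.
\end{Lem}

\begin{proof}
Suppose that a distribution $h$ annihilates them. Then $u(x)=\langle h,\Po_x\rangle$ solves $-\Delta u=\mu u$ and vanishes to infinite order at $0$. By unique continuation, $u\equiv0$. By \eqref{trace}, $h$ annihilates $(q^{-s}Rg)|_M$ for all $g\in C_0^\infty(X)$, and by continuity for all $g\in\dot C^\infty$.

Every $\psi\in C^\infty(M)$ has this form. Indeed, $s$ is the larger indicial root, so a formal power series construction gives $v\in q^sC^\infty(\bar X)\subset L^2$ with $(q^{-s}v)|_M=\psi$ and $(-\Delta-\mu)v\in\dot C^\infty$. Hence $h=0$.
\end{proof}

\begin{Lem}\label{polygon}
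Let $y_j=e^{i\pi j/N}$ and $e_j=(-1)^j$ for $j\in\mathbb Z/2N\mathbb Z$. Let $A^0$ be the matrix with $A^0_{ij}=|y_i-y_j|^{-2n}$ for $i\neq j$ and with diagonal determined by $A^0e=0$. Then $\ker A^0=\R e$.
\end{Lem}

\begin{proof}
The matrix is circulant. Its eigenvalues are $\lambda_l-\lambda_N$, where
$$\lambda_l=\sum_{j\neq0}|1-y_j|^{-2n}\cos(\pi jl/N).$$
The function $p_t(l)=\frac1{2N}\sum_je^{-t|1-y_j|^2}\cos(\pi jl/N)$ is the transition probability of the continuous time simple random walk on $\mathbb Z/2N\mathbb Z$. By the reflection principle it is strictly decreasing in the distance from $l$ to $0$. Thus, for $l\neq N$,
\[
\lambda_l-\lambda_N=\frac{2N}{\Gamma(n)}\int_0^\infty t^{n-1}\big(p_t(l)-p_t(N)\big)\,dt>0 .\qedhere
\]
\end{proof}

\begin{Prop}\label{rankone}
If \eqref{flat} holds, then $t\,\psi\otimes\psi\in\mathcal R(\omega)$ for all $t\in\R$ and $\psi\in C^\infty(M)$.
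\end{Prop}

\begin{proof}
By Lemma \ref{dense} we may assume that $t\neq0$ and $\psi=Q\Po_x|_{x=0}$, with $Q$ of order $k$. Place the polygon $Y_0$ of Lemma \ref{polygon}, with $N=k+1$, in the first coordinate plane of $\C^m$. Its potential $V(y)=\sum_je_j|y-y_j|^{-2n}$ is real analytic off $Y_0$ and is not identically zero. So a generic translate $Y_1$ of $\{0,\dots,k\}^{2m}$ is disjoint from $Y_0$ and from the zeros of $V$.

Finite differences give coefficients $c_y(r)=O(r^{-k})$, $y\in Y_1$, such that
$$\sum_{y\in Y_1}c_y(r)u(ry)=Qu(0)+O(r)\|u\|_{C^{k+1}} .$$
We let $r\to0$ along a sequence on which the set of vanishing coefficients is fixed, and we discard the corresponding points. On $Y_0$ we put $c_{y_j}(r)=r^{-k-1/2}e_j$. The alternating sum over $Y_0$ annihilates polynomials of degree at most $k$, so these points contribute only $O(r^{1/2})\|u\|_{C^{k+1}}$. Therefore
$$\psi_r:=\sum_{y\in Y_0\cup Y_1}c_y(r)\Po_{ry}\to\psi\quad\text{in }C^\infty(M).$$

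Let $A_r$ be the symmetric matrix with off-diagonal entries $R(ry,ry')$ and with diagonal determined by $A_rc=0$, where $c=(c_y(r))$. We have $R(x,x')=\kappa|x-x'|^{-2n}(1+o(1))$ as $x,x'\to0$, with $\kappa>0$. Hence $\hat A_r=\kappa^{-1}r^{2n}A_r$ has the following properties:
\begin{itemize}
\item its off-diagonal entries are bounded;
\item its $Y_0\times Y_0$ block converges to $A^0$;
\item its diagonal entry at $y\in Y_1$ is $-r^{-k-1/2}(V(y)+o(1))/c_y(r)$, which tends to infinity in modulus.
\end{itemize}
We claim that $\hat A_r$ has a uniformly bounded inverse on $c^\perp$. Otherwise there are unit vectors $v_r\perp c$ with $\hat A_rv_r\to0$. Their $Y_1$ components tend to zero, so a subsequence converges to a unit vector in $\ker A^0=\R e$. This contradicts $c/|c|\to e/|e|$.

Finally put $\delta_r=d_\gamma/(t|c|^2)$, which tends to $0$. Then
$$d_\gamma(A_r+\delta_rI)^{-1}=t\,c\otimes c+O(r^{2n}).$$
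Proposition \ref{points}, applied to $A_r+\delta_rI$, gives elements $t\,\psi_r\otimes\psi_r+O(r^{2n})$ of $\mathcal R(\omega)$. They converge to $t\,\psi\otimes\psi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
Flattening changes $P_\omega$ arbitrarily little, so Proposition \ref{rankone} holds for every nonresonant admissible metric. A deformation of a deformation is again a deformation. We may therefore apply the proposition successively, and $\mathcal R(\omega)$ contains all finite sums $\sum_it_i\psi_i\otimes\psi_i$. These are dense among real symmetric smooth kernels.
\end{proof}

\section{The Yamabe problem: nonexistence of solutions}

\begin{proof}[Proof of Theorem \ref{thm3}]
We first reduce to a nonresonant metric. Deform $\omega$ so that \eqref{flat} holds. The operator $-\Delta-\mu:H^1(X)\to H^{-1}(X)$ is symmetric and Fredholm. By unique continuation, its kernel is separated by evaluation at finitely many points of $B_0$. The corresponding form $\sum_iL_i\otimes L_i$ is positive definite on the kernel, so adding a small nonzero multiple of it makes the operator invertible. Invertibility is an open condition, and Lemma \ref{resonator} provides a nonresonant deformation. We call it $\omega$ again.

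Choose $\psi\in C^\infty(M;[0,1])$ that takes each of the values $a=0,\frac12,1$ on a nonempty open set. Let $\eta_a\geq0$ be a smooth function of integral one supported in that set. Let $\delta>0$ be small and $T$ large. By Theorem \ref{thm2} there is a nonresonant deformation $\omega'$ with
\begin{equation}\label{bad}
P_{\omega'}=P_\omega+T\big(\delta^{-1}\psi\otimes\psi-1\otimes1\big)+K',\qquad\sup|K'|\leq1 .
\end{equation}
Then $\langle P_{\omega'}\eta_0,\eta_0\rangle\leq C-T$, so $\Lambda_\gamma(X,\omega')<0$.

Suppose that $f$ solves \eqref{yamabe} for $\omega'$. Normalize $\int f=1$, and write
$$P_{\omega'}f=-T\kappa f^\beta,\qquad\beta=2^*-1,\qquad\kappa\in\R,\qquad b=\delta^{-1}\!\int\psi f .$$
Since $P_\omega$ is symmetric and $P_\omega\eta_a$ is bounded, testing against $\eta_a$ gives
$$\kappa\int\eta_af^\beta=1-ab+O(T^{-1}),$$
uniformly in $f$ and $\delta$. The choice $a=0$ shows that $\kappa>0$. The choice $a=1$ then shows that $b\leq1+O(T^{-1})$. Hence, for $\eta=\eta_{1/2}$ and large $T$,
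$$\kappa\int\eta f^\beta\geq\frac13,\qquad\int\eta f\leq C\int\psi f\leq C\delta .$$
Testing against $f$ and using \eqref{garding}, we also have
$$\kappa\int f^{\beta+1}=1-\delta b^2-T^{-1}\langle(P_\omega+K')f,f\rangle\leq2 .$$
Because $\int f=1$, this implies $\kappa\leq C$. H\"older's inequality now yields
$$\frac13\leq\kappa\int\eta f^\beta\leq\Big(\kappa\int\eta f\Big)^{1/\beta}\Big(\kappa\int\eta f^{\beta+1}\Big)^{1-1/\beta}\leq C\delta^{1/\beta},$$
with $C$ independent of $\delta$, $T$ and $f$. For small $\delta$ this is a contradiction.
\end{proof}

\begin{Rem}
The proof uses nothing about $K'$ except its bound. Nonexistence therefore persists under all sufficiently small further deformations supported in a fixed compact set.
\end{Rem}

\section{Further studies}\label{further}

Let $\gamma<1$. Under \eqref{spectral}, the maximum principle shows that $\Po$ preserves positivity, so the kernel of $P_\omega$ is nonpositive off the diagonal. The kernel in \eqref{bad} takes positive values when $T$ is large. This is why the metrics of Theorem \ref{thm3} violate \eqref{spectral}.

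A general existence theorem thus needs a hypothesis on the interior, and \eqref{spectral} is the natural candidate. By Theorem \ref{thm1}, such a theorem cannot be proved by minimization, nor by a positive mass theorem that uses only \eqref{spectral} and the asymptotics of the metric. One could try the method of critical points at infinity, as in \cite{Ga,GY,MN}. It calls for a classification of the positive solutions of \eqref{yamabe} on the sphere, and we have not carried this out.

Alternatively, one may keep the variational problem and impose a curvature condition on all of $X$, such as the exact K\"ahler--Einstein equation. Theorem \ref{thm1} does not contradict (b) in that class. It does show that (b) is not stable there, since the metrics $\omega_\varepsilon$ are as close as we wish to complex hyperbolic ones, uniformly with any fixed number of derivatives.

\begin{thebibliography}{99}

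\bibitem{AF} M. Abreu and P. Freitas, \emph{On the invariant spectrum of $S^1$-invariant metrics on $S^2$}, Proc. London Math. Soc. 84 (2002), 213--230.

\bibitem{AGHH} S. Albeverio, F. Gesztesy, R. H{\o}egh-Krohn and H. Holden, \emph{Solvable models in quantum mechanics}, Springer, 1988.

\bibitem{BG} R. Beals and P. Greiner, \emph{Calculus on Heisenberg manifolds}, Ann. of Math. Studies 119, Princeton, 1988.

\bibitem{BFM} T. Branson, L. Fontana and C. Morpurgo, \emph{Moser--Trudinger and Beckner--Onofri's inequalities on the CR sphere}, Ann. of Math. 177 (2013), 1--52.

\bibitem{Ca} E. Calabi, \emph{M\'etriques k\"ahl\'eriennes et fibr\'es holomorphes}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979), 269--294.

\bibitem{CS} M. Camar-Eddine and P. Seppecher, \emph{Closure of the set of diffusion functionals with respect to the Mosco-convergence}, Math. Models Methods Appl. Sci. 12 (2002), 1153--1176.

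\bibitem{CMY1} J.-H. Cheng, A. Malchiodi and P. Yang, \emph{A positive mass theorem in three dimensional Cauchy--Riemann geometry}, Adv. Math. 308 (2017), 276--347.

\bibitem{CMY2} J.-H. Cheng, A. Malchiodi and P. Yang, \emph{On the Sobolev quotient of three-dimensional CR manifolds}, Rev. Mat. Iberoam. 39 (2023).

\bibitem{Cy} J. Cygan, \emph{Subadditivity of homogeneous norms on certain nilpotent Lie groups}, Proc. Amer. Math. Soc. 83 (1981), 69--70.

\bibitem{EMM} C. Epstein, R. Melrose and G. Mendoza, \emph{Resolvent of the Laplacian on strictly pseudoconvex domains}, Acta Math. 167 (1991), 1--106.

\bibitem{FGMT} R. L. Frank, M.d.M. Gonz\'alez, D. D. Monticelli and J. Tan, \emph{An extension problem for the CR fractional Laplacian}, Adv. Math. 270 (2015), 97--137; arXiv:1312.3381.

\bibitem{FL} R. L. Frank and E. H. Lieb, \emph{Sharp constants in several inequalities on the Heisenberg group}, Ann. of Math. 176 (2012), 349--381.

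\bibitem{Ga} N. Gamara, \emph{The CR Yamabe conjecture: the case $n=1$}, J. Eur. Math. Soc. 3 (2001), 105--137.

\bibitem{GY} N. Gamara and R. Yacoub, \emph{CR Yamabe conjecture: the conformally flat case}, Pacific J. Math. 201 (2001), 121--175.

\bibitem{GG} M. Giaquinta and E. Giusti, \emph{On the regularity of the minima of variational integrals}, Acta Math. 148 (1982), 31--46.

\bibitem{GQ} M.d.M. Gonz\'alez and J. Qing, \emph{Fractional conformal Laplacians and fractional Yamabe problems}, Anal. PDE 6 (2013), 1535--1576.

\bibitem{GMM} C. Guidi, A. Maalaoui and V. Martino, \emph{Palais--Smale sequences for the fractional CR Yamabe functional and multiplicity results}, arXiv:1801.06399.

\bibitem{GS} C. Guillarmou and A. S\'a Barreto, \emph{Scattering and inverse scattering on ACH manifolds}, J. Reine Angew. Math. 622 (2008), 1--55.

\bibitem{HPT} P. Hislop, P. Perry and S.-H. Tang, \emph{CR-invariants and the scattering operator for complex manifolds with boundary}, Anal. PDE 1 (2008), 197--227.

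\bibitem{JL1} D. Jerison and J. M. Lee, \emph{The Yamabe problem on CR manifolds}, J. Differential Geom. 25 (1987), 167--197.

\bibitem{JL2} D. Jerison and J. M. Lee, \emph{Intrinsic CR normal coordinates and the CR Yamabe problem}, J. Differential Geom. 29 (1989), 303--343.

\bibitem{JW} K. Johnson and N. Wallach, \emph{Composition series and intertwining operators for the spherical principal series. I}, Trans. Amer. Math. Soc. 229 (1977), 137--173.

\bibitem{KMW} S. Kim, M. Musso and J. Wei, \emph{Existence theorems of the fractional Yamabe problem}, Anal. PDE 11 (2018), 75--113.

\bibitem{Kr} A. Krist\'aly, \emph{Nodal solutions for the fractional Yamabe problem on Heisenberg groups}, arXiv:1708.08072.

\bibitem{MN} M. Mayer and C. B. Ndiaye, \emph{Fractional Yamabe problem on locally flat conformal infinities of Poincar\'e--Einstein manifolds}, Int. Math. Res. Not. (2024).

\bibitem{MS} G. W. Milton and P. Seppecher, \emph{Realizable response matrices of multi-terminal electrical, acoustic and elastodynamic networks at a given frequency}, Proc. R. Soc. A 464 (2008), 967--986.

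\bibitem{Po} R. Ponge, \emph{Heisenberg calculus and spectral theory of hypoelliptic operators on Heisenberg manifolds}, Mem. Amer. Math. Soc. 194 (2008), no. 906.

\bibitem{Ta} Y. Takeuchi, \emph{Nonnegativity of the CR Paneitz operator for embeddable CR manifolds}, Duke Math. J. 169 (2020), 3417--3438.

\end{thebibliography}
\end{document}
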